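# A short proof of Lipschitz stability from finitely many measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti and Santacesaria proved that Lipschitz stability of an inverse problem survives a sufficiently fine truncation of the data. We give a two-paragraph proof of their theorem at full strength. It uses no auxiliary compact set, no subsequences and no extremal points. Separately, we answer two questions from their paper. The dependence on the mismodelling error cannot be improved in general, and their truncation criterion can hold for a finite-rank operator only if the set of unknowns is finite-dimensional.

## 1. The theorem

Let $X,Y$ be Banach spaces, $A\subseteq X$ an open set, $W\subseteq X$ a subspace, and $K\subseteq W\cap A$ a nonempty compact convex set. Let $C,D,L\ge1$. Suppose that $F\in C^1(A,Y)$ is $L$-Lipschitz and satisfies

$$
\|u-v\|\le C\,\|F(u)-F(v)\|,\qquad u,v\in K. \tag{1}
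$$

Let $Q_N\colon Y\to Y$, $N\ge 1$, be bounded linear maps. Suppose that, for some subspace $\tilde Y\subseteq Y$,

- **(a)** $F'(\xi)W\subseteq\tilde Y$ for every $\xi\in K$;
- **(b)** $\|Q_N\|\le D$ for every $N$;
- **(c)** $Q_Ny\to y$ for every $y\in\tilde Y$.

For $T\in\mathcal L(X,Y)$, write $\|T\|_W$ for the norm of the restriction of $T$ to $W$. Put

$$
R_N=I_Y-Q_N,\qquad s_N=\sup_{\xi\in K}\|R_NF'(\xi)\|_W .
$$

**Theorem** (Alberti–Santacesaria [1, Theorem 2]).

*(i) If $W$ is finite-dimensional, then $s_N\to0$.*

*(ii) If $s_N\le\frac1{2C}$, then for all $x_1,x_2\in A$,*

$$
\|x_1-x_2\|\le 2C\,\|Q_NF(x_1)-Q_NF(x_2)\|+3CDL\,\bigl(d(x_1,K)+d(x_2,K)\bigr). \tag{2}
$$

In (ii), $W$ may be infinite-dimensional. The $Q_N$ need not be projections, and $\tilde Y$ need not be closed.

## 2. Previous proofs and what is new

**The original proof** [1] is elementary. For (i), it introduces the compact product of $K$ with the unit sphere of $W$ and proves that $(\xi,w)\mapsto F'(\xi)w$ is jointly continuous there. It then chooses a maximiser for each $N$, reduces to subsequences of subsequences, extracts a limit of the maximisers, and estimates the error by comparison with that limit. For (ii), it chooses nearest points in $K$, applies the mean value theorem, absorbs the remainder, and returns to $x_1,x_2$ through two chains of inequalities.

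**Later arguments** treat more general sets of unknowns. Alberti, Arroyo and Santacesaria [2, §§2.2–2.3] cover nonconvex sets and manifolds. They treat near and distant pairs separately, and in the convex linear case their criterion reduces to that of [1].

The shortest other argument I know uses the normalised secants

$$
\frac{F(u)-F(v)}{\|u-v\|},\qquad u,v\in K,\quad u\ne v.
$$

One shows that they have compact closure by examining convergent sequences of pairs, with distinct or with coinciding limits. One then invokes the lemma that uniformly bounded, strongly convergent operators converge uniformly on compact sets. Secants are used by Alberti, Poletti, Sanna and Santacesaria [3, §5] to show that truncation preserves injectivity. Tokmagambetov [4] uses this argument to obtain Lipschitz stability in a particular problem. It gives stability for large $N$, but does not by itself give the criterion $s_N\le 1/(2C)$.

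The same lemma could be quoted to abbreviate the original proof of (i). However, it contains the substance of (i), and one would still need an auxiliary compact set to which to apply it.

**The proof below** differs in two ways.

1. Part (i) follows from one increasing open cover of $K$ itself. Taking a supremum over the tail $n\ge N$ makes the error monotone in $N$. This removes the auxiliary compact set, the joint continuity argument, the maximisers, the subsequences and the comparison with a limit point. No uniform convergence lemma is quoted.
2. The mismodelling term in (ii) is read off from the Lipschitz constant of one scalar function. No nearest points are chosen.

The ingredients are classical. The increasing cover is the device from the usual proof of Dini's theorem, and the idea of applying the mean value inequality to $R_NF$ is taken from [1]. The contribution is the shorter argument, together with the two propositions in Section 4, which to my knowledge are new.

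## 3. The proof

**Proof of (i).** Fix $\varepsilon>0$ and put

$$
p_N(T)=\sup_{n\ge N}\|R_nT\|_W,\qquad U_N=\{\xi\in K:\ p_N(F'(\xi))<\varepsilon\}.
$$

The sets $U_N$ increase with $N$. They are open in $K$, because $F'$ is continuous and, by (b), $p_N$ is a seminorm on $\mathcal L(X,Y)$ bounded by $(1+D)\|\cdot\|$. They cover $K$, because by (a) and (c) the maps $R_nF'(\xi)$ tend to zero on a finite basis of $W$, and hence in $\|\cdot\|_W$. Since $K$ is compact, $U_N=K$ for some $N$. Thus $s_n\le\varepsilon$ for all $n\ge N$. ∎

**Proof of (ii).** For $u,v\in K$, the segment from $v$ to $u$ lies in $K$ and $u-v\in W$, so

$$
\|R_N(F(u)-F(v))\|=\Bigl\|\int_0^1R_NF'\bigl(v+t(u-v)\bigr)(u-v)\,dt\Bigr\|\le\frac{\|u-v\|}{2C}.
$$

By (1) and the triangle inequality, $\|Q_N(F(u)-F(v))\|\ge\|u-v\|/(2C)$. In other words, the function

$$
\varphi(x_1,x_2)=\|x_1-x_2\|-2C\,\|Q_NF(x_1)-Q_NF(x_2)\|,\qquad x_1,x_2\in A,
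$$

is nonpositive on $K\times K$. Since $Q_NF$ is $DL$-Lipschitz, $\varphi$ is Lipschitz in each variable with constant $1+2CDL\le3CDL$. Hence

$$
\varphi(x_1,x_2)\le 3CDL\,\bigl(\|x_1-u\|+\|x_2-v\|\bigr)\qquad\text{for all }u,v\in K.
$$

Taking the infimum over $u$ and $v$ gives (2). ∎

This is the whole proof. Beyond the definitions and the triangle inequality, it uses two textbook facts. One is the fundamental theorem of calculus for a $C^1$ curve in a Banach space. The other is that, in finite dimensions, convergence of linear maps on a basis implies convergence in norm. Indeed, $\|T\|_W\le\sum_j\|\lambda_j\|\,\|Tw_j\|$, where $(w_j)$ is the basis and $(\lambda_j)$ are its coordinate functionals.

**Remark 1.** The proof of (i) shows, for $W$ of any dimension, that $s_N\to0$ if and only if $\|R_NF'(\xi)\|_W\to0$ for each fixed $\xi\in K$. It uses neither convexity nor (1).

**Remark 2.** The proof of (ii) does not need $K$ to be compact or closed. It also works whenever $s_N<1/C$, with $2C$ replaced by $\kappa=(1/C-s_N)^{-1}$ and $3CDL$ replaced by $1+\kappa DL$.

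## 4. Two complements

Nothing in this section is needed for the proof above.

### The constants are optimal

Both the proof above and the proof in [1] give (2) with $1+2CDL$ in place of $3CDL$. In [1, Remark 2 and §5], the authors note that the mismodelling error is amplified by the possibly very large constant $C$. They ask whether this dependence can be improved without losing generality. Under the hypotheses of the theorem it cannot, even for linear maps of the plane.

**Proposition 1.** *For all $C,D,L\ge1$ there is an instance of the setting of Section 1, with $s_1=\frac1{2C}$, in which any estimate*

$$
\|x_1-x_2\|\le\alpha\,\|Q_1F(x_1)-Q_1F(x_2)\|+\beta\,\bigl(d(x_1,K)+d(x_2,K)\bigr),\qquad x_1,x_2\in A,
$$

*requires $\alpha\ge2C$ and $\beta\ge1+2CDL$.*

**Proof.** Let $X=A=Y=\tilde Y=\mathbb R^2$ with the $\ell^1$ norm, $W=\mathbb R\times\{0\}$ and $K=[0,1]\times\{0\}$. Define

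$$
F(a,b)=(a/C,\ Lb),\qquad Q_1(y,z)=(y/2-Dz,\ 0),\qquad Q_N=I_Y\quad(N\ge2).
$$

Then $\|F\|=L$, $\|Q_1\|=D$, and (1) and (a)–(c) hold. Since $R_1F(a,0)=(a/(2C),0)$, we have $s_1=1/(2C)$. Also,

$$
Q_1F(a,b)=\Bigl(\frac a{2C}-DLb,\ 0\Bigr).
$$

Take $x_2=0$. The choice $x_1=(1,0)$ gives $\alpha\ge2C$.

Now let $\delta=1/(2CDL)$ and $x_1=(1,\delta)$. Then $Q_1F(x_1)=0$, $d(x_1,K)=\delta$ and $\|x_1\|=1+\delta$. Therefore $\beta\ge(1+\delta)/\delta=1+2CDL$. ∎

The factor $C$ persists even without truncation. Keep $X,A,W,K$ as above, and take $Y=\tilde Y=\mathbb R$, $F(a,b)=a/C-Lb$ and $Q_N=I_Y$ for all $N$. The points $0$ and $(1,1/(CL))$ have the same data, which forces $\beta\ge1+CL$ for every $N$. Any improvement must therefore use further information about the problem.

### Finite dimensionality is necessary

In [1, §5] it is also asked whether $s_N\le1/(2C)$ can sometimes be obtained from compactness of $K$ alone. When the measurements are finite, this condition already forces $K$ to be finite-dimensional. Spans, dimensions and ranks below are taken over $\mathbb R$.

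**Proposition 2.** *In the setting of Section 1, suppose that $s_N<1/C$ and that $Q_N$ is a compact operator. Then $\operatorname{span}(K-K)$ is finite-dimensional. If $Q_N$ has finite rank, its dimension is at most $\operatorname{rank}Q_N$.*

**Proof.** Take any sequence $u_1,u_2,\ldots$ in $K$, with repetitions allowed, and put

$$
V=\operatorname{span}\{u_i-u_1:i\ge1\}\subseteq W,\qquad \xi=\sum_{i\ge1}2^{-i}u_i .
$$

Since $K$ is bounded, closed and convex, it contains every countable convex combination of its points. In particular, $\xi\in K$.

Each $h\in V$ is a finite sum $\sum c_iu_i$ with $\sum c_i=0$. For small $t>0$, the weights $2^{-i}+tc_i$ are positive and sum to $1$, so $\xi+th\in K$. Apply (1) to $\xi+th$ and $\xi$, divide by $t$, and let $t\to0$. This gives $\|h\|\le C\|F'(\xi)h\|$, and therefore

$$
\|Q_NF'(\xi)h\|\ge(1/C-s_N)\,\|h\|,\qquad h\in V.
$$

Thus the compact operator $Q_NF'(\xi)$ is bounded below on $V$. It follows that the unit ball of $V$ is totally bounded, so $\dim V<\infty$ by Riesz's theorem. The operator is also injective on $V$, so $\dim V\le\operatorname{rank}Q_N$.

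If $\operatorname{span}(K-K)$ were infinite-dimensional, we could choose the $u_i$ so that $V$ is infinite-dimensional, a contradiction. Hence it is finite-dimensional. Choosing the $u_i$ so that $V=\operatorname{span}(K-K)$ gives the rank bound. ∎

## References

[1] G. S. Alberti and M. Santacesaria, *Infinite-dimensional inverse problems with finite measurements*, Arch. Ration. Mech. Anal. 243 (2022), 1–31. arXiv:1906.10028.

[2] G. S. Alberti, Á. Arroyo and M. Santacesaria, *Inverse problems on low-dimensional manifolds*, Nonlinearity 36 (2023). arXiv:2009.00574.

[3] G. S. Alberti, D. Poletti, S. Sanna and M. Santacesaria, *Analytic inverse problems with finitely many random measurements*, arXiv:2608.14324 (2026).

[4] N. Tokmagambetov, *Optimal measurement counts and collision conditioning for planar biharmonic point defects*, arXiv:2611.40819 (2026).
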